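\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{de}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tB}{\widetilde{B}}

\begin{document}

\title[A non-formal $\Spin(7)$-manifold]{A non-formal compact manifold \\ with holonomy $\Spin(7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed simply connected $8$-manifold with holonomy $\Spin(7)$ that is not formal. It is a resolution of a flat orbifold. It carries a non-trivial triple Massey product, which we detect by Lefschetz duality in the complement of a part of the singular set.

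We deduce the list of dimensions in which there exist non-formal closed simply connected manifolds with a parallel spinor.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed simply connected Riemannian manifold with special holonomy. A long-standing question asks whether $M$ must be \emph{formal}, that is, whether its cohomology algebra is a model of its rational homotopy type (see for instance \cite{AT,Cav,CN}). The goal of this paper is to answer this question, in the negative, for the holonomy group $\Spin(7)$.

Compact K\"ahler manifolds are formal by \cite{DGMS}, which covers the groups $\U(m)$, $\SU(m)$ and $\Sp(m)$. Positive quaternion-K\"ahler manifolds are formal by \cite{AK}. For the exceptional groups $G_2$ and $\Spin(7)$, formality holds when $b_2\leq 2$ by \cite{Cav}. On the other hand, Mart\'in-Merch\'an \cite{MM} constructed a non-formal closed simply connected $7$-manifold with holonomy $G_2$. The product of her example with a circle is not simply connected and still has holonomy $G_2$. To our knowledge the case of $\Spin(7)$, the last Ricci-flat one in Berger's list, has remained open.

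Our approach has a parallel in the rational homotopy theory of complements. In \cite{CLS}, which extends \cite{LS:PE}, Cordova Bulens, Lambrechts and Stanley use Lefschetz duality to describe the complement of a subpolyhedron $K$ in a manifold $W$ as the mapping cone of a shriek map. If $\dim W\geq 2\dim K+3$, they recover the rational homotopy type of the complement from homotopical data alone. In lower codimension the cone also records linking numbers. For example, the Hopf link and the trivial link of two $3$-spheres in $S^7$ are homotopic embeddings, but their complements have the homotopy types of $S^3\times S^3$ and of $S^3\vee S^3\vee S^6$.

The singular strata of the $8$-dimensional orbifolds that we consider have dimension $4$, so they can link. When such a stratum is resolved, its Lefschetz dual class becomes a multiple of the square of a class of degree $2$. A linking number then turns into a Massey product. This leads to our main result.

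\begin{theo}[Theorem \ref{T:main} and Proposition \ref{P:betti}]\label{T:intro}
There exists a closed simply connected Riemannian $8$-manifold $M$, with holonomy group $\Spin(7)$, that is not formal. More precisely, there are classes $a,b,c\in H^2(M;\R)$ whose Massey product $\langle a,b,c\rangle$ is defined and does not contain $0$. The Betti numbers of $M$ are
\[
b_2=10,\qquad b_3=2,\qquad b_4=126.
\]
\end{theo}

The idea of obtaining a Massey product from linked singular strata is due to Mart\'in-Merch\'an \cite{MM}, and Proposition \ref{P:criterion} below is a version of her argument. The metric is provided by Joyce's existence theorem \cite{Joy96,Joy00}. What is new here is the orbifold, together with the linking of a $4$-cycle with a $3$-cycle in its singular set.

Two requirements have to be reconciled in that orbifold. The linking number comes from fixed tori whose tangent spaces meet in a line. This never happens for the abelian groups of \cite{Joy96}, and we use a dihedral group, as is done in \cite{MM}. To get full holonomy we also use an element with linear part $-1$. All of its $256$ fixed points must be resolvable, and they must avoid the stratum that carries the $3$-cycle. We meet the two requirements at the two ends of an interval. At one end the orbifold is the product of a circle and a $G_2$-orbifold, and at the other end it is a Calabi--Yau orbifold as in Joyce's first examples. Decompositions of this kind are studied in \cite{BS}.

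Combining Theorem \ref{T:intro} with \cite{MM} gives the following result. The dimensions $8$, $12$ and $16$ are the ones that cannot be reached from $G_2$.

\begin{theo}[Corollary \ref{C:dim}]
A non-formal closed simply connected Riemannian spin $n$-manifold with a non-zero parallel spinor exists if and only if $n=7$, $n=8$ or $n\geq 11$.
\end{theo}

The paper is arranged as follows. Section \ref{S:link} reviews Massey products and the mapping cone model of a complement, and relates the two. Section \ref{S:res} recalls Joyce's resolutions and constructs some differential forms on them. In Section \ref{S:orb} we define the orbifold and compute a linking number in it. Section \ref{S:main} contains the proofs of the two theorems above.

\section{Lefschetz duality, linking numbers and Massey products}\label{S:link}

This section contains the criterion for non-formality that we will use. Cohomology has real coefficients. We write $\A(W)$ for the de Rham algebra of a manifold $W$, and $\A_c(W)$ for the forms with compact support. Throughout the section $W$ is a closed oriented manifold of dimension $n$.

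\subsection{Formality and Massey products}

Let $a,b,c$ be closed $2$-forms on $W$ such that $ab=d\eta$ and $bc=d\zeta$. The classes $[\eta c-a\zeta]$, for all choices of $\eta$ and $\zeta$, form a coset of
\begin{equation}\label{E:indet}
[a]\cdot H^3(W)+H^3(W)\cdot[c]
\end{equation}
in $H^5(W)$. This coset is the \emph{Massey product} $\langle a,b,c\rangle$, and it depends only on the cohomology classes of $a,b,c$. We use two results of \cite{DGMS}. If $W$ is formal, over $\mathbb{Q}$ or over $\R$, then every Massey product that is defined contains $0$. Every compact K\"ahler manifold is formal.

\subsection{The mapping cone of the shriek map}

Let $U\subset W$ be an open subset. Extension by zero is a morphism of $\A(W)$-dgmodules
\[
j^!\colon \A_c(U)\longrightarrow \A(W).
\]
By duality, $\A_c(U)$ is a model of the shifted linear dual of $\A(U)$, and $j^!$ is the de Rham version of the shriek map of \cite{LS:PE,CLS}. Its mapping cone is
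\[
C(j^!)=\A(W)\oplus s\A_c(U),\qquad \delta(\eta,sq)=(d\eta+q,\,-s\,dq).
\]
When $U$ is the interior of a regular neighborhood of a subpolyhedron, this is the dgmodule model of the complement given by \cite[Proposition 3.1]{CLS}. Only its module structure appears below, so no codimension hypothesis is needed.

Let $V\subset W$ be an open subset disjoint from $U$. Then $(\eta,sq)\mapsto\eta|_V$ is a morphism of dgmodules $C(j^!)\to\A(V)$. If $q\in\A_c(U)$ satisfies $q=d\eta$ on $W$, then $(\eta,-sq)$ is a cocycle of the cone. It restricts to a cohomology class on $V$, which can be paired with $H_c^*(V)$.

\begin{de}
Let $q\in\A_c^k(U)$ and $r\in\A_c^{n-k+1}(V)$ be forms that are both exact on $W$. Their \emph{linking number} is
\[
\lk(q,r)=\int_W\eta\, r,\qquad\text{where } d\eta=q.
\]
\end{de}

\begin{lem}\label{L:lk}
The number $\lk(q,r)$ depends only on the classes $[q]\in H_c^*(U)$ and $[r]\in H_c^*(V)$.
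\end{lem}

\begin{proof}
Adding a closed form to $\eta$ does not change the integral, since $r$ is exact on $W$. If we add $dq'$ to $q$, with $q'\in\A_c(U)$, then we can add $q'$ to $\eta$, and $q'r=0$. If we add $dr'$ to $r$, with $r'\in\A_c(V)$, then the integral changes by $\pm\int_W q\,r'=0$.
\end{proof}

\subsection{A criterion for non-formality}

\begin{prop}\label{P:criterion}
Let $U$ and $V$ be disjoint open subsets of $W$. Suppose given closed forms
\[
a,b\in\A^2_c(U),\qquad c\in\A_c^2(V),\qquad w\in\A_c^{n-5}(V)
\]
such that $ab$ and $cw$ are exact on $W$ and $\lk(ab,cw)\neq0$. Then $\langle a,b,c\rangle$ is defined and does not contain $0$.
\end{prop}

\begin{proof}
Write $ab=d\eta$. Since $bc=0$ as a form, the Massey product is defined and contains $[\eta c]$. We have $aw=0$ and $[cw]=0$, so multiplication by $[w]$ annihilates \eqref{E:indet}. Hence every $m\in\langle a,b,c\rangle$ satisfies
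\[
\int_W m\cdot[w]=\int_W\eta\,c\,w=\lk(ab,cw)\neq 0.\qedhere
\]
\end{proof}

\section{Resolutions of flat $\Spin(7)$-orbifolds}\label{S:res}

In this section we recall the results of Joyce that we need. We then show how to compare forms on a flat orbifold with forms on its resolution.

\subsection{Joyce's theorems}\label{S:joyce}

We view $\Spin(7)$ as the stabilizer in $\operatorname{GL}(8,\R)$ of the form
\[
\Omega_0=\tfrac12\,\omega^2+\operatorname{Re}(dz_1\,dz_2\,dz_3\,dz_4)
\]
on $\C^4$, where $\omega$ is the standard K\"ahler form. Let $T=\C^4/\Lambda$ be a torus and let $\Gamma$ be a finite group of affine transformations of $T$ that preserve $\Omega_0$. They also preserve the metric and the orientation. A \emph{Cayley involution} is an involution in $\Gamma$ whose linear part has a $4$-dimensional fixed space. The components of the fixed sets of Cayley involutions will be called the \emph{fixed tori}. The form $\Omega_0$ restricts to a volume form on the normal space $\nu_F$ of a fixed torus $F$, and we orient $\nu_F$ by it.

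\begin{de}
The group $\Gamma$ is \emph{admissible} if each non-trivial stabilizer of a point of $T$ is generated either by one Cayley involution, or by two Cayley involutions whose product has linear part $-1$.

A \emph{normal complex structure} for $\Gamma$ is a family $(J_F)$, indexed by the fixed tori, where $J_F$ is a constant orthogonal complex structure on $\nu_F$ that induces its orientation, and $h_*J_F=J_{hF}$ for all $h\in\Gamma$.
\end{de}

Assume that $\Gamma$ is admissible and has a normal complex structure. Two distinct fixed tori are then either disjoint or meet orthogonally in finitely many points, and no point lies on three of them. The singularities of $X=T/\Gamma$ are locally of the form
\[
\R^4\times\C^2/\{\pm1\}\qquad\text{or}\qquad \C^2/\{\pm1\}\times\C^2/\{\pm1\},
\]
where each factor $\C^2$ is one of the spaces $(\nu_F,J_F)$. Replacing each factor $\C^2/\{\pm1\}$ by its blow-up at the origin, which is the total space of $\cO_{\C P^1}(-2)$, gives a closed oriented manifold $M$ and a map $\pi\colon M\to X$. We call $M$ the \emph{resolution} of $X$.

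\begin{theo}[Joyce {\cite[Chapter 13]{Joy00}}]\label{T:joyce}
If $\Gamma$ is admissible and has a normal complex structure, then the resolution $M$ admits a torsion-free $\Spin(7)$-structure.
\end{theo}

This is the case of Joyce's theorem on resolutions of orbifolds $T^8/\Gamma$ in which the resolution data (his R-data) consist only of the spaces $\R^4\times Y$ and $Y\times Y$, with $Y$ the Eguchi--Hanson space. These local models already appear in \cite{Joy96}. To obtain the data from $(J_F)$, write
\[
\Omega_0=\vol_F+\vol_{\nu_F}+\textstyle\sum_{i=1}^3\omega_i'\,\omega_i,
\]
where $(\omega_i)$ is a flat hyperk\"ahler triple on $\nu_F$, with $\omega_1$ the K\"ahler form of $J_F$, and $\omega'_i$ are constant forms along $F$. Replace $(\omega_i)$ and $\vol_{\nu_F}$ by the Eguchi--Hanson triple and its volume form, using the same scale for all $F$. Where two fixed tori meet, do this in both factors. The group $\U(2)$ acts isometrically on $Y$ and rotates its triple as it rotates the flat one, so $\Gamma$ acts on these data.

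\begin{theo}[Joyce {\cite[Theorem 10.6.1]{Joy00}}]\label{T:hol}
The holonomy group of a torsion-free $\Spin(7)$-structure on a closed simply connected $8$-manifold is $\Spin(7)$, $\SU(4)$, $\Sp(2)$ or $\SU(2)\times\SU(2)$.
\end{theo}

\subsection{Lefschetz dual classes as squares}\label{S:forms}

Fix $0<\epsilon<1/8$ and let $B\subset\C^2$ be the open ball of radius $\epsilon$. The \emph{tube} of a fixed torus $F$ is its $\epsilon$-neighborhood. We take $\epsilon$ so small that each tube is a product $F\times B$, that disjoint fixed tori have disjoint tubes, and that the tubes of two tori that meet intersect in disjoint copies of $B\times B$ centered at the common points. Here $\nu_F$ is identified with $\C^2$ by means of $J_F$, which is canonical up to $\U(2)$.

Let $\tB$ be the blow-up of $B/\{\pm1\}$. Choose the following $\U(2)$-invariant forms with compact support in $\tB$:
\begin{itemize}
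\item a closed $2$-form $\xi$ that is Poincar\'e dual to the exceptional curve, so that $\int_{\tB}\xi^2=-2$;
\item a $4$-form $\tau$, supported in the shell $\epsilon/2<|v|<\epsilon$, such that $\int_{\tB}\tau=1$;
\item a $3$-form $\kappa$ such that $\xi^2=-2\tau+d\kappa$.
\end{itemize}
The form $\kappa$ exists because integration identifies $H^4_c(\tB)$ with $\R$, and invariance is obtained by averaging. We also regard $\tau$ as a form on $B$, where its integral is $2$. We write $\tau_F$ for its pullback to the tube of $F$, extended by zero to $T$.

Let $\cO$ be a $\Gamma$-orbit of pairwise disjoint fixed tori. Let $U_\cO\subset M$ be the preimage under $\pi$ of the image in $X$ of their tubes. A $\U(2)$-invariant form $\phi\in\A_c(\tB)$ pulls back to each of these tubes, away from the fixed tori. The result is $\Gamma$-invariant, so it descends to the smooth part of $X$. It extends to a form $\phi_\cO\in\A_c(U_\cO)$, because in the local models $\R^4\times\tB$ and $\tB\times\tB$ it is the pullback of $\phi$ from one factor. The assignment $\phi\mapsto\phi_\cO$ commutes with products and differentials. Therefore
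\begin{equation}\label{E:square}
\xi_\cO^2=-2\tau_\cO+d\kappa_\cO\qquad\text{in }\A_c(U_\cO).
\end{equation}
The invariant form $\sum_{F\in\cO}\tau_F$ on $T$ will also be denoted by $\tau_\cO$.

\begin{lem}\label{L:rho}
There is a morphism of differential graded algebras
\[
\rho\colon\A(T)^\Gamma\longrightarrow\A(M)
\]
with the following properties, for every orbit $\cO$ as above.
\begin{enumerate}
\item $\int_M\rho(\phi)=|\Gamma|^{-1}\int_T\phi$ for every invariant $8$-form $\phi$.
\item $\rho(\tau_\cO)=\tau_\cO$.
\item Suppose that the tori of $\cO$ meet no other fixed torus. Let $\theta$ be an invariant form on the union of their tubes that is pulled back from the tori. Then $\theta$ defines a form on $U_\cO$, and $\rho(\tau_\cO\theta)=\tau_\cO\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth function $\chi\colon[0,\epsilon)\to[0,1]$ equal to $0$ near $0$ and to $1$ on $[\epsilon/2,\epsilon)$. Define $k_F\colon T\to T$ by
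\[
k_F(f,v)=(f,\chi(|v|)\,v)
\]
on the tube $F\times B$, and by the identity elsewhere. These maps commute, since on an intersection $B\times B$ of two tubes they act on different factors. Their composite $k$ is smooth, $\Gamma$-equivariant and homotopic to the identity.

Let $\phi\in\A(T)^\Gamma$. Near each fixed torus $F$, the form $k^*\phi$ is pulled back from $F$. Near a point where two fixed tori meet, $k$ is constant. Hence the form that $k^*\phi$ induces on the smooth part of $X$ extends smoothly to $M$. We call this extension $\rho(\phi)$.

Property (1) holds because $k$ has degree $1$. On the tube of $F$, the map $k$ replaces the normal coordinate $v$ by $\chi(|v|)v$, and this leaves $\tau$ unchanged. This gives (2). In the situation of (3), the map $k$ also preserves the projections of the tubes onto the tori, so it preserves $\theta$.
\end{proof}

\section{A flat orbifold with linked singular strata}\label{S:orb}

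The aim of this section is to construct an admissible group $\Gamma$ and to prove Proposition \ref{P:link}, which provides a non-zero linking number.

\subsection{The group}

Set
\[
L=(1+i)\Z[i],\qquad \Lambda_0=\Z[i]\times\Z[i]\times L\times i\Z,\qquad \lambda=(\tfrac12,\tfrac12,i,2).
\]
Then $\Lambda=\Lambda_0+\Z\lambda$ is a lattice in $\C^4$, and we set $T=\C^4/\Lambda$. Note that $2i\in L$ and $i\notin L$. Consider the involutions of $\C^4$
\begin{align*}
\alpha(z)&=(z_1,\;-z_2,\;\tfrac i2-z_3,\;z_4),\\
\beta(z)&=(\tfrac12-z_1,\;z_2,\;z_3,\;1-z_4),\\
\sigma(z)&=(\bar z_2,\;\bar z_1,\;\bar z_3,\;-\bar z_4).
\end{align*}
Their linear parts preserve $\Lambda_0$ and send $\lambda$ to
\[
\lambda-(0,1,2i,0),\qquad -\lambda+(0,1,2i,0),\qquad -\lambda+(1,1,0,0)
\]
respectively. Thus $\alpha,\beta,\sigma$ act on $T$. The linear parts of $\alpha$ and $\beta$ lie in $\SU(4)$. The map $\sigma$ sends $\omega$ to $-\omega$ and $dz_1dz_2dz_3dz_4$ to its conjugate. So all three preserve $\Omega_0$, and they are Cayley involutions. Let $\Gamma$ be the group of transformations of $T$ that they generate.

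Write $z_3=x+iy$ and $z_4=t+i\ell$. This defines maps $x,y,\ell\colon T\to\R/\Z$ and $t\colon T\to\R/2\Z$, on which the generators act as follows:
\begin{equation}\label{E:table}
\begin{aligned}
\alpha&\colon (x,y,t,\ell)\mapsto(-x,\;\tfrac12-y,\;t,\;\ell),\\
\beta&\colon (x,y,t,\ell)\mapsto(x,\;y,\;1-t,\;-\ell),\\
\sigma&\colon (x,y,t,\ell)\mapsto(x,\;-y,\;-t,\;\ell).
\end{aligned}
\end{equation}
Put $\gamma=(\alpha\sigma)^2$. On $\C^4$ we have $\alpha\beta=\beta\alpha$ and
\begin{equation}\label{E:gamma}
\begin{aligned}
\gamma(z)&=(-z_1,\;-z_2,\;z_3+i,\;z_4),\\
(\beta\sigma)^2(z)&=(\tfrac12-z_1,\;\tfrac12-z_2,\;z_3,\;z_4+2)\\
&=\gamma(z)+\lambda-(0,0,2i,0).
\end{aligned}
\end{equation}
So on $T$ we have $\gamma^2=1$ and $(\beta\sigma)^2=\gamma$. It follows that $D=\langle\alpha,\sigma\rangle$ is a dihedral group of order $8$ with center $\{1,\gamma\}$, and that $\beta$ normalizes $D$. By \eqref{E:table}, $\beta\notin D$. Hence $|\Gamma|=16$, and $\gamma$ is central in $\Gamma$.

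The elements of $\Gamma$ whose linear part is $\C$-linear form the subgroup $\langle\alpha,\beta,\gamma\rangle\cong(\Z/2)^3$, and these linear parts are diagonal. The linear parts of the other eight elements interchange the $z_1$-axis and the $z_2$-axis. The element $\alpha\beta$ has linear part $-1$.

\begin{prop}\label{P:adm}
The group $\Gamma$ is admissible.
\end{prop}

\begin{proof}
By \eqref{E:table}, $\Gamma$ acts on the circle of values of $t$, with kernel $H=\{1,\alpha,\gamma,\alpha\gamma\}$ and with fundamental domain $[0,\frac12]$. It is enough to examine the points with $0\leq t\leq\frac12$. Since $\Lambda\cap\{t=0\}=\Lambda_0$, the coordinates $(z_1,z_2,z_3,\ell)$ identify each slice $\{t=\text{constant}\}$ with
\begin{equation}\label{E:slice}
\C/\Z[i]\times\C/\Z[i]\times\C/L\times\R/\Z.
\end{equation}
As $i\notin L$, the element $\gamma$ has no fixed point.

If $0<t<\frac12$, a stabilizer is a subgroup of $H$ that does not contain $\gamma$. It is trivial, or generated by $\alpha$, or generated by $\alpha\gamma=\sigma\alpha\sigma$.

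If $t=0$, a stabilizer is a subgroup of $D$ that does not contain the center. It is trivial or generated by a conjugate of $\alpha$ or of $\sigma$.

If $t=\frac12$, a stabilizer is a subgroup of $\langle\alpha,\beta,\gamma\rangle$. On this slice both $\beta\gamma$ and $\alpha\beta\gamma$ act on the first factor of \eqref{E:slice} by $z_1\mapsto z_1+\frac12$, so they have no fixed point there. The stabilizer is therefore contained in the set $\{1,\alpha,\alpha\gamma,\beta,\alpha\beta\}$. Moreover $\alpha$ moves only the coordinates $(z_2,z_3)$ of \eqref{E:slice}, and $\beta$ moves only $(z_1,\ell)$. So a point of the slice that is fixed by $\alpha\beta$ is fixed by both $\alpha$ and $\beta$. The only possible non-trivial stabilizers are thus $\langle\alpha\rangle$, $\langle\alpha\gamma\rangle$, $\langle\beta\rangle$ and $\langle\alpha,\beta\rangle$.
\end{proof}

\subsection{The fixed tori}

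Let $\Lambda'=(\Z[i]\times L)+\Z(\frac12,i)$ be the image of $\Lambda$ under $z\mapsto(z_2,z_3)$. Consider the induced map
\[
p\colon T\longrightarrow Q=\C^2/\Lambda',
\]
whose fibers are $4$-tori. It satisfies $p\circ\beta=p$. We single out three fixed tori:
\[
F_1=p^{-1}(0,\tfrac i4),\qquad F_2=p^{-1}(0,\tfrac12-\tfrac i4),
\]
and the image $F_3$ in $T$ of the real $4$-plane
\[
\{(u,\bar u,x,i\ell): u\in\C,\ x,\ell\in\R\}.
\]
The first two are fixed by $\alpha$. For $F_2$ this uses that $1-i\in L$. The third one is fixed by $\sigma$.

\begin{lem}\label{L:tori}
Every fixed torus is in the $\Gamma$-orbit of one of the following.
\begin{enumerate}
\item[(A)] A component of $\Fix(\alpha)$. It is a fiber of $p$, and its stabilizer is $\langle\alpha,\beta\rangle$.
\item[(B)] A component of $\Fix(\beta)$ in the slice $t=\frac12$. Its stabilizer is $\langle\alpha,\beta\rangle$.
\item[(C)] The torus $F_3$. Its stabilizer is $\langle\sigma,\gamma\rangle$, and it meets no other fixed torus.
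\end{enumerate}
\end{lem}

\begin{proof}
Apply the proof of Proposition \ref{P:adm} to a generic point of a fixed torus. It shows that, up to the action of $\Gamma$, the torus is of type (A) or (B), or is a component of $\Fix(\sigma)\cap\{t=0\}$. In \eqref{E:slice} the latter set is given by $z_2=\bar z_1$ and $2iy\in L$. The second condition means $y\in\Z$, and it defines a single circle in $\C/L$. So this set is $F_3$.

A torus of type (A) is parallel to the $(z_1,z_4)$-plane, so it is a fiber of $p$. One of type (B) is parallel to the $(z_2,z_3)$-plane. In both cases the stabilizer preserves that plane, so it lies in $\langle\alpha,\beta,\gamma\rangle$, and it contains $\alpha$ and $\beta$. It remains to exclude $\gamma$. A torus of type (A) meets the slice $t=0$, so it is a fiber $p^{-1}(z_2,z_3)$ with $2z_2\in\Z[i]$. The map $\gamma$ moves its base point by $(0,i)$, which is not in $\Lambda'$. On a torus of type (B), $z_1$ is a constant with $2z_1=\frac12$ in $\C/\Z[i]$, and $\gamma$ sends it to $-z_1\neq z_1$.

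The stabilizer of $F_3$ preserves the conditions $t=0$ and $y=0$, so it lies in $\langle\sigma,\gamma\rangle$ by \eqref{E:table}. It contains $\gamma$, because
\begin{equation}\label{E:gammaF}
\gamma(u,\bar u,x,i\ell)=(-u,-\bar u,x-1,i\ell)\quad\text{in }T.
\end{equation}
Finally, points with $t=0$ have stabilizers of order at most $2$, so $F_3$ meets no other fixed torus.
\end{proof}

We can now choose a normal complex structure. It suffices to give $J_F$ for one torus $F$ in each orbit, in such a way that the stabilizer of $F$ preserves it. For types (A) and (B) we take the restriction of the complex structure of $\C^4$. The normal space of $F_3$ is
\[
\{(u,-\bar u,iy,t): u\in\C,\ y,t\in\R\}.
\]
On it $\sigma$ acts by $-1$, while $\gamma$ acts by $-1$ on the $u$-plane and trivially on the $(y,t)$-plane. We let $J_{F_3}$ rotate each of these two planes by a right angle, choosing the directions so as to induce the required orientation.

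\subsection{The linking number}

Let $\cO_j$ be the orbit of $F_j$ for $j=1,2,3$, and write $\tau_j=\tau_{\cO_j}$. By Lemma \ref{L:tori} each of these orbits has four elements. By \eqref{E:table} we have $x=0$ on the tori of $\cO_1$ and $x=\frac12$ on those of $\cO_2$, so these two orbits are different. Their eight tori all contain the $z_4$-direction. Since distinct fixed tori can only meet transversally, these eight are pairwise disjoint. Together with Lemma \ref{L:tori}(C), this shows that the twelve tori of $\cO_1\cup\cO_2\cup\cO_3$ are pairwise disjoint.

The form $d\ell$ is invariant under $\langle\sigma,\gamma\rangle$, and on the tube of $F_3$ it is pulled back from $F_3$. It therefore extends to a unique closed $\Gamma$-invariant $1$-form $\theta$ on the union of the tubes of $\cO_3$, as in Lemma \ref{L:rho}(3).

\begin{prop}\label{P:link}
The forms $\tau_1-\tau_2$ and $\tau_3\theta$ are exact in $\A(T)^\Gamma$. Moreover there is a form $\eta\in\A^3(T)^\Gamma$ such that
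\[
d\eta=\tau_1-\tau_2\qquad\text{and}\qquad\int_T\eta\,\tau_3\,\theta\neq0.
\]
\end{prop}

\begin{proof}
The element $\alpha\beta$ acts by $-1$ on $H^5(T)$, so $H^5(T)^\Gamma=0$. Hence the closed invariant form $\tau_3\theta$ has an invariant primitive.

For $j=1,2$ we have $\tau_{F_j}=p^*f_j$. Here $f_j$ is a $4$-form on $Q$ with integral $2$, supported in the $\epsilon$-ball around $p(F_j)$. The map $y$ factors through a homomorphism $Q\to\R/\Z$. This homomorphism is onto on fundamental groups, so its fibers are connected $3$-tori. It takes the value $\frac14$ at $p(F_1)$ and $-\frac14$ at $p(F_2)$. Since $\epsilon<\frac18$, the form $f_1-f_2$ has compact support in the connected open set $\{|y|<\frac38\}\subset Q$. Its integral is zero. Thus
\[
f_1-f_2=de
\]
for some $3$-form $e$ with compact support in that open set. Let $\Sigma=\{y=0\}\subset Q$. The region $\{0\leq y\leq\frac12\}$ contains the support of $f_1$ and misses that of $f_2$, and $e$ vanishes along $\{y=\frac12\}$. By Stokes' theorem,
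\begin{equation}\label{E:stokes}
\int_\Sigma e=\pm2.
\end{equation}

Set $\eta_0=p^*e$ and $\eta=\frac14\sum_{h\in\Gamma}h^*\eta_0$. The stabilizers of $F_1$ and $F_2$ have order $4$, so $d\eta=\tau_1-\tau_2$. Since $\tau_3\theta$ is invariant and $\Gamma$ preserves the orientation,
\[
\int_T\eta\,\tau_3\,\theta=4\int_T\eta_0\,\tau_3\,\theta.
\]

Put $r=\tau_{F_3}\,d\ell$. The orbit $\cO_3$ consists of $F_3$, $\beta F_3$, $\alpha F_3$ and $\alpha\beta F_3$, on which $(y,t)$ equals $(0,0)$, $(0,1)$, $(\frac12,0)$ and $(\frac12,1)$ respectively. Therefore
\[
\tau_3\theta=r+\beta^*r+\alpha^*r+(\alpha\beta)^*r.
\]
The last two terms are supported in $\{|y-\frac12|<\frac18\}$, where $\eta_0$ vanishes. The first two terms contribute equally to the integral, because $\beta^*\eta_0=\eta_0$. On the tube of $F_3$ the form $\eta_0\,d\ell$ is closed, and $\tau_{F_3}$ is twice a Thom form. We get
\[
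\int_T\eta\,\tau_3\,\theta=8\int_T\eta_0\,r=\pm16\int_{F_3}p^*e\;d\ell.
\]

The map $(p,\ell)\colon F_3\to\Sigma\times\R/\Z$ is given by
\[
(u,\bar u,x,i\ell)\longmapsto\big((\bar u,x),\ell\big).
\]
It is a homomorphism of $4$-tori with invertible differential, hence a finite covering. Its degree $m$ is not zero. By \eqref{E:stokes}, $\int_{F_3}p^*e\;d\ell=\pm2m\neq0$.
\end{proof}

\section{The non-formal manifold}\label{S:main}

In this section $\Gamma$ is the group of Section \ref{S:orb}, with the normal complex structure chosen there, and $\pi\colon M\to X=T/\Gamma$ is the resolution.

\subsection{The Massey product and the holonomy}

\begin{theo}\label{T:main}
The closed $8$-manifold $M$ is simply connected and admits a metric with holonomy $\Spin(7)$. With $\xi_j=\xi_{\cO_j}$, the Massey product
\[
\langle\,\xi_1+\xi_2,\ \xi_1-\xi_2,\ \xi_3\,\rangle\subset H^5(M)
\]
is defined and does not contain $0$. In particular $M$ is not formal.
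\end{theo}

We begin with the fundamental group.

\begin{lem}\label{L:pi1}
The manifold $M$ is simply connected.
\end{lem}

\begin{proof}
Let $G$ be the group of affine maps of $\C^4$ generated by $\alpha,\beta,\sigma$ and the translations in $\Lambda$. The points with non-trivial stabilizer in $G$ form a locally finite union of planes of codimension $4$. Its complement is simply connected, so the smooth part $X^\circ$ of $X$ has fundamental group $G$. The complement of $X^\circ$ in $M$ is a union of submanifolds of codimension $2$. Hence $G\to\pi_1(M)$ is onto. Let $G'$ be its kernel.

An involution in $G$ that fixes a $4$-plane is represented, up to conjugacy, by a loop in a normal slice $(B\setminus\{0\})/\{\pm1\}$. This loop contracts in $\tB$, so the involution lies in $G'$. This applies to $\alpha$, $\beta$ and $\sigma$. It also applies to $z\mapsto\alpha(z)+\mu$ when $\mu\in\Lambda_0$ lies in the $(z_2,z_3)$-plane, and to $z\mapsto\beta(z)+\mu$ when $\mu\in\Lambda_0$ lies in the $(z_1,z_4)$-plane. So $G'$ contains $\Lambda_0$. By \eqref{E:gamma} it then contains $\lambda$, and $G'=G$.
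\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The open sets $U_j=U_{\cO_j}$, for $j=1,2,3$, are pairwise disjoint. Set $U=U_1\cup U_2$ and $V=U_3$, and consider the closed forms
\[
a=\xi_1+\xi_2,\quad b=\xi_1-\xi_2\quad\text{in }\A_c^2(U),
\]
\[
c=\xi_3\in\A_c^2(V),\qquad w=\xi_3\theta\in\A_c^3(V).
\]
We have $ab=\xi_1^2-\xi_2^2$ and $cw=\xi_3^2\theta$. By \eqref{E:square},
\[
[ab]=-2[\tau_1-\tau_2]\ \text{ in }H_c^4(U),\qquad [cw]=-2[\tau_3\theta]\ \text{ in }H_c^5(V).
\]
By Lemma \ref{L:rho} and Proposition \ref{P:link}, the forms $\tau_1-\tau_2$ and $\tau_3\theta$ are exact on $M$, and $\rho(\eta)$ is a primitive of the first one. Hence $ab$ and $cw$ are exact on $M$. Lemmas \ref{L:lk} and \ref{L:rho} give
\[
\lk(ab,cw)=4\int_M\rho(\eta)\,\rho(\tau_3\theta)=\frac{4}{16}\int_T\eta\,\tau_3\,\theta,
\]
which is not zero by Proposition \ref{P:link}. By Proposition \ref{P:criterion}, the Massey product $\langle a,b,c\rangle$ is defined and does not contain $0$. So $M$ is not formal.

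By Proposition \ref{P:adm} and Theorem \ref{T:joyce}, $M$ admits a torsion-free $\Spin(7)$-structure. By Lemma \ref{L:pi1}, Theorem \ref{T:hol} applies to it. If the holonomy group were $\SU(4)$, $\Sp(2)$ or $\SU(2)\times\SU(2)$, then $M$ would be K\"ahler, and hence formal. Therefore the holonomy group is $\Spin(7)$.
\end{proof}

\subsection{The Betti numbers}

\begin{prop}\label{P:betti}
We have $b_2(M)=10$, $b_3(M)=2$ and $b_4(M)=126$.
\end{prop}

\begin{proof}
We first list the images in $X$ of the fixed tori, which we call strata. The points where two fixed tori meet are the $256$ fixed points of $\alpha\beta$. Their stabilizers have order $4$, so they give $64$ points of $X$. Each of these lies on one stratum of type (A) and one of type (B). By Lemma \ref{L:tori}, every stratum of these two types is a copy of $T^4/\{\pm1\}$ and contains $16$ of the points. So there are four strata of each type, each with $(b_0,b_1,b_2)=(1,0,6)$. The remaining stratum is $F_3/\langle\gamma\rangle$, which has $(b_0,b_1,b_2)=(1,2,2)$ by \eqref{E:gammaF}.

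Next, $H^*(X)$ is the space of invariant constant forms on $T$, and it vanishes in odd degrees. For $h\in\Gamma$ with linear part $h_0$, the polynomial $\det(1+Zh_0)$ is
\begin{itemize}
\item $(1\pm Z)^8$ for the two elements with $h_0=\pm1$;
\item $(1-Z^4)^2$ for the four elements with $h_0=\pm(\alpha\sigma)_0^{\pm1}$;
\item $(1-Z^2)^4$ for the ten other elements.
\end{itemize}
Averaging the coefficients of $Z^2$ and $Z^4$ gives
\[
b_2(X)=\frac{56-40}{16}=1,\qquad b_4(X)=\frac{140-8+60}{16}=12.
\]

The preimage in $M$ of a stratum $N$ is a submanifold of codimension $2$, and the preimage of each of the $64$ points $P$ is a copy of $S^2\times S^2$. They are cooriented by the normal complex structure. Their Thom classes define a morphism in the derived category of sheaves on $X$,
\[
\R_X\oplus\bigoplus_N\R_N[-2]\oplus\bigoplus_P\R_P[-4]\longrightarrow R\pi_*\R_M.
\]
It is an isomorphism on stalks, because the exceptional curve of $\tB$ has non-zero self-intersection. Taking cohomology, we find
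\[
b_2(M)=1+9,\qquad b_3(M)=2,\qquad b_4(M)=12+8\cdot6+2+64.\qedhere
\]
\end{proof}

\subsection{Manifolds with a parallel spinor}

\begin{cor}\label{C:dim}
A non-formal closed simply connected Riemannian spin $n$-manifold with a non-zero parallel spinor exists if and only if $n=7$, $n=8$ or $n\geq11$.
\end{cor}

\begin{proof}
By the de Rham decomposition theorem and \cite{Wang}, a closed simply connected spin manifold has a non-zero parallel spinor if and only if it is a Riemannian product of manifolds with holonomy $\SU(m)$ or $\Sp(m)$, with $m\geq2$, or $G_2$, or $\Spin(7)$. Each factor has dimension at least $4$. If no factor has exceptional holonomy, then the manifold is K\"ahler, hence formal. Otherwise $n=7$, $n=8$ or $n\geq11$.

Conversely, by \cite{MM} there is a closed simply connected $7$-manifold $M'$ with holonomy $G_2$ and a triple Massey product that does not contain $0$. The manifolds $M'$ and $M$ settle the cases $n=7$ and $n=8$. Every $n\geq11$ is of the form $7+2m$ or $8+2m$ with $m\geq2$. Take the product of $M'$ or $M$ with a smooth hypersurface of degree $m+2$ in $\C P^{m+1}$, equipped with a Calabi--Yau metric. The pullback of the Massey product to this product does not contain $0$, as one sees by restricting to the first factor.
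\end{proof}

\end{document}
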